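\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,url}
\title{Instance-Optimal Cache-Oblivious Tree Layout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\maketitle

\begin{abstract}
We show that the nodes of any fixed-topology tree can be stored in one order
that is optimal for that tree, up to a constant factor, for every block size
$B$ and every search depth $D$ at once. More strongly, given any layout for
each power-of-two block size, one cache-oblivious order matches them all,
within a constant factor, on every individual root-to-node path. For binary
trees of $N$ nodes stored with $R$ extra copies of nodes, we prove that the
optimal worst-case number of memory transfers is
\[
\Theta\left(1+\frac DB+\frac{H}{\lg\left(2+\frac{BH}{D-s}\right)}\right),
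\quad s=\lg\Big(1+\frac RB\Big),\quad
H=\min\Big\{D,\lg\frac NB\Big\}-s,
\]
where the last term is omitted if $H\le0$. The layout depends on neither $B$
nor $D$. The case $R=0$ sharpens a theorem of Demaine, Iacono, and Langerman,
and the general case answers their question about space and search cost.
\end{abstract}

\section{Introduction}

The shape of a trie, a suffix tree, or a decision tree is dictated by its
data. Such a tree cannot be rebalanced, but we can still speed up searches by
choosing where its nodes are stored.

In the \emph{external-memory model} \cite{AV}, an array is divided into aligned
blocks of $B$ cells, and we count the blocks transferred into an initially
empty cache. A \emph{cache-oblivious} structure \cite{FLPR} is built without
knowing $B$, so its guarantees hold at all levels of a memory hierarchy.

Let $T$ be a rooted tree with $N$ nodes, let $T_u$ be the subtree rooted at
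$u$, and let the root have depth~$1$. A \emph{search path} goes down from the
root to some node. A \emph{blocking} with block size $B$ partitions the nodes
into sets of size at most $B$, and the \emph{cost} of a path is the number of
sets that it meets. We write $\opt(T,B,D)$ for the minimum, over such
blockings, of the largest cost of a search path with at most $D$ nodes. A
\emph{layout} is an order of the nodes in an array. In our layouts a search
only moves forward, so a cache of one block suffices to read each block once.
Throughout, $1\le B,D\le N$, and running times are for the word RAM.

For known $B$, Clark and Munro \cite{CM} compute a blocking of a binary tree
that minimizes the maximum cost, in linear time (see also \cite{DRSS}). Gil and
Itai \cite{GI} minimize the expected cost under a given distribution. Demaine,
Iacono, and Langerman \cite{DIL} study the dependence on depth. Given $B$, they
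block a binary tree in $O(N)$ time so that a search of depth $D$ costs
\begin{equation}\label{old}
O\left(\frac{D}{\lg(1+B)}\right),\qquad
O\left(\frac{\lg N}{\lg\left(1+\frac{B\lg N}{D}\right)}\right),\qquad
O\left(\frac DB\right)
\end{equation}
for $D\le\lg N$, for $\lg N\le D\le B\lg N$, and for $D\ge B\lg N$,
respectively. They also give worst-case lower bounds. Dillabaugh, He, and
Maheshwari \cite{DHM} make this structure succinct.

For unknown $B$, the van Emde Boas layout \cite{Prokop} handles balanced trees.
The closest result to ours is the Split-and-Refine method of Alstrup et
al.~\cite{ABDFRT}, which comes within a constant factor of the optimal expected
cost, or of the optimal maximum cost. It controls one aggregate for each $B$,
rather than the cost of each path or each depth.\footnote{As we recall it, an
early preprint of \cite{DIL}, titled \emph{Worst-Case Optimal Tree Layout in a
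Memory Hierarchy}, announced a cache-oblivious form of (\ref{old}). The
published paper makes no such claim, and we do not rely on it.}

Blocking with repeated nodes was studied by Nodine, Goodrich, and Vitter
\cite{NGV}. When the target of the search is known, $O(N)$ space suffices for
cost $O(1+D/B)$, by Hutchinson, Maheshwari, and Zeh \cite{HMZ} for known $B$
and by the giraffe trees of Brodal and Fagerberg \cite{BF} for unknown $B$.
The trade-off between space and cost is posed as an open problem in \cite{DIL}.

\paragraph{Our results.}
We prove that not knowing $B$ costs only a constant factor on each search path
separately. Take any tree, of any degree, and any blockings
$L_0,L_1,\dots$ with block sizes $1,2,4,\dots$. Then there is one layout in
which, for every $B$, every search path costs at most $36$ times its cost in
$L_{\lceil\lg B\rceil}$ (Theorem~\ref{pointwise}). This contains both
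guarantees of Split-and-Refine, up to the constant. It also yields one layout
of cost $O(\opt(T,B,D))$ for all $B$ and $D$ (Theorem~\ref{instance}), so the
worst case over trees in (\ref{old}) is replaced by the optimum for the given
tree.

For binary trees we then find the worst case when the array may hold $R$
extra copies of nodes. It is $\Theta(\Phi)$, where
\begin{equation}\label{Phi}
\Phi=1+\frac DB+\frac{H}{\lg\left(2+\frac{BH}{D-s}\right)},\quad
s=\lg\Big(1+\frac RB\Big),\quad H=\min\Big\{D,\lg\frac NB\Big\}-s,
\end{equation}
and the last term of $\Phi$ is omitted if $H\le0$ (Theorems \ref{worst},
\ref{replica}, and~\ref{lower}). The upper bound is cache-oblivious, and for
$R=0$ the layout takes $O(N)$ time to compute.

For $R=0$ and $B\le N^{1-\varepsilon}$, with $\varepsilon>0$ fixed, $\Phi$ has
the order of (\ref{old}) plus one. For larger $B$ it can be asymptotically
smaller, and the lower bound stated in \cite{DIL} needs a restriction on $B$.
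For example, at $N=B=D$ the middle expression in (\ref{old}) is
$\lg N/\lg(1+\lg N)$, although the tree fits in one block.

Finally, Theorem~\ref{pointwise} does not extend to paths that start below the
root. There a factor of $\Omega(\lg\lg N/\lg\lg\lg N)$ can be unavoidable
(Theorem~\ref{anywhere}).

\section{Upper Bound}

All our layouts use one recursive algorithm. Its input is a \emph{priority
system}: for each node $u$, a total order $<_u$ on $T_u$ in which every node
precedes its descendants. Let $\rank_u(v)$ be the position of $v$ in this
order. The first $m$ nodes under $<_u$ should be thought of as the block that
we would like to read on reaching $u$, if the block size were $m$.

\subsection{Layout Algorithm}\label{algorithm}

The algorithm lays out a connected set $P$ of nodes in $|P|$ consecutive cells,
beginning with $P=T$. A single node is simply stored. Otherwise let $r$ be the
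top node of $P$, number the nodes of $P$ from $1$ to $|P|$ according to $<_r$,
and let $\rho(v)$ be the number of $v$. Note that $\rho(v)\le\rank_r(v)$. For
$u\in P$ define
\begin{align*}
F(u)&=\text{the first $\rho(u)$ nodes of $P\cap T_u$ under $<_r$},\\
G(u)&=\text{the first $\rho(u)$ nodes of $P\cap T_u$ under $<_u$},
\end{align*}
taking all of $P\cap T_u$ if it has fewer nodes. The \emph{cluster} of $u$ is
$C(u)=F(u)\cup G(u)$, a connected set with top node $u$. Its \emph{key} is
$\kappa(u)=\max\{\rho(v):v\in F(u)\}$.

Remove $C(r)=\{r\}$ from $P$. While nodes remain, remove the cluster of the top
node of a remaining component. This partitions $P$ into clusters. Store them in
increasing order of key, and lay out each one recursively.

The set $F(u)$ pays for the place that the cluster takes near $r$, and $G(u)$
ensures that a search does not leave the cluster too soon. Precisely, the
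clusters have four properties.
\begin{enumerate}
\item[(a)] $|C(u)|<2|F(u)|\le2\rho(u)$. Indeed, $F(u)$ and $G(u)$ have the same
size and both contain $u$.
\item[(b)] If $v\in P\cap T_u$ is not in $C(u)$, then $\rho(v)>\kappa(u)$ and
$\rank_u(v)>\rho(u)$. This is because $v$ lies in neither $F(u)$ nor $G(u)$.
\item[(c)] For $m\ge1$, the clusters of key at most $m$ occupy an interval of
fewer than $2m$ cells. They are stored first, their sets $F(u)$ are disjoint
subsets of $\{v:\rho(v)\le m\}$, and (a) applies.
\item[(d)] $|C(u)|\le(2|P|+1)/3$. The nodes numbered below $\rho(u)$ lie outside
$T_u$, so $|C(u)|\le|P|-\rho(u)+1$. Combine this with $|C(u)|\le2\rho(u)-1$.
\end{enumerate}
By (d), the recursion has depth $O(\lg N)$. By (b), keys increase along every
downward path, so by induction each node is stored before its descendants.

The clusters can be found by one scan of $P$ in the order $\rho$. Call $C(u)$
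\emph{open} until $\rho(u)$ of its nodes have been scanned. An unassigned node
$v$ joins its parent's cluster if that cluster is open. Otherwise it starts a
new cluster, to which $G(v)$ is assigned at once. Apart from listing the order
$\rho$ and the sets $G(v)$, this takes $O(|P|)$ time. In particular, suppose
that all the orders $<_u$ are restrictions of one given total order. Then $G=F$,
the scan produces sorted inputs for the recursive calls, and the total time is
$O(N\lg N)$.

\subsection{Analysis}\label{analysis}

Fix an integer $m\ge1$. A downward path from $u$ to $v$ is an
\emph{$m$-escape} if $\rank_u(v)>m$. Let $e_m(\sigma)$ be the largest number of
edge-disjoint $m$-escapes contained in a path $\sigma$. We prove that for every
search path $\sigma$,
\begin{equation}\label{cover}
\text{$\sigma$ is stored within $4e_m(\sigma)+2$ intervals of fewer than $2m$
cells each.}
\end{equation}

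We cut $\sigma$ into pieces by following the recursion. A \emph{visit} consists
of a set $P$ on which the algorithm was called and the subpath $\sigma\cap P$,
which begins at the top node $r$ of $P$. The first visit has $P=T$. Let
$\sigma\cap P$ pass through the clusters $C(u_0),\dots,C(u_t)$ in this order,
so that $u_0=r$, and let $k$ be the last index with $\rho(u_k)\le m$. (If
$|P|=1$, take $t=k=0$.) The \emph{head} of the visit is the part of $\sigma$ in
$C(u_0)\cup\dots\cup C(u_k)$. Its \emph{children} are the visits to
$C(u_{k+1}),\dots,C(u_t)$. The heads of all the visits partition $\sigma$ into
subpaths.

Each head is stored within two intervals of fewer than $2m$ cells. For $j<k$,
property (b) gives $\kappa(u_j)<\rho(u_{j+1})\le m$, so by (c) the clusters
$C(u_0),\dots,C(u_{k-1})$ lie in one such interval. By (a), the cluster
$C(u_k)$ is another.

It remains to count the heads. Call a head \emph{paid} if, extended by the next
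edge of $\sigma$, it is an $m$-escape. The extended heads are edge-disjoint, so
at most $e_m(\sigma)$ heads are paid. Two kinds of visits have paid heads.
\begin{itemize}
\item A visit with children. Its extended head runs from $r$ to $u_{k+1}$, and
$\rank_r(u_{k+1})\ge\rho(u_{k+1})>m$.
\item A childless visit that has a later sibling. In the notation of its
parent, it is the visit to some $C(u_j)$ with $k<j<t$. Its extended head runs
from $u_j$ to $u_{j+1}$, and (b) gives $\rank_{u_j}(u_{j+1})>\rho(u_j)>m$.
\end{itemize}
Every other visit is either the first visit or the last child of its parent,
and that parent has a paid head. So at most $e_m(\sigma)+1$ heads are unpaid.
There are at most $2e_m(\sigma)+1$ heads in all, which proves (\ref{cover}).

This bound, and every upper bound derived from it, holds however the array is
aligned with the blocks.

\subsection{Putting It Together}

Let blockings $L_i$ with block size $2^i$ be given for
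$0\le i\le\lceil\lg N\rceil$. We first make their blocks connected without
raising the cost of any search path. This is the exchange argument of Gil and
Itai \cite{GI}, in the form used in \cite{DIL}.

Suppose the block $X$ containing the root is disconnected. Choose $y\in X$ such
that the search path to $y$ leaves $X$, and let $x$ be its first node outside
$X$. Exchange $x$ and $y$ between their blocks. A search path containing both
nodes or neither meets the same blocks as before. A search path containing only
$x$ meets no new block, since it starts in $X$. The component of the root in $X$
has grown, so after finitely many exchanges $X$ is connected. Now treat each
subtree of $T-X$ in the same way, restricting the blocks to that subtree.

For $v\in T_u$, let $\lambda(u,v)$ be the least $i$ such that $u$ and $v$ share
a block of $L_i$, or $\infty$ if there is none. Let $<_u$ sort $T_u$ by
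$\lambda(u,\cdot)$, breaking ties in preorder. Since blocks are connected,
$\lambda(u,\cdot)$ never decreases along a downward path, so this is a priority
system. Run the layout algorithm on it.

Given $B$, put $i=\lceil\lg B\rceil$ and $m=2^{i+1}-1<4B$. At most
$1+2+\dots+2^i=m$ nodes $v$ have $\lambda(u,v)\le i$. Hence every $m$-escape
contains an edge between two blocks of $L_i$. If $\sigma$ has cost $c$ in $L_i$,
it follows that $e_m(\sigma)\le c-1$. By (\ref{cover}), $\sigma$ is stored
within $4c-2$ intervals of fewer than $8B$ cells, and each interval meets at
most $9$ blocks.

To list an initial segment of $P\cap T_u$ under $<_u$, keep the children of the
listed nodes in a heap. A call on $P$ inserts each node $O(1)$ times, and an
insertion takes $O(\lg N)$ time, including the evaluation of $\lambda$. We have
proved the following.

\begin{theorem}\label{pointwise}
Let $T$ be a rooted tree on $N$ nodes, and for $0\le i\le\lceil\lg N\rceil$ let
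$L_i$ be a blocking of $T$ with block size $2^i$. There is a layout of $T$ in
which, for every block size $B$, every search path costs at most $36$ times its
cost in $L_{\lceil\lg B\rceil}$. If the given blocks are connected, the layout
can be computed in $O(N\lg^2N)$ time.
\end{theorem}

We now choose each $L_i$ to be good for all depths. For
$0\le j\le\lceil\lg N\rceil$, let $D_j$ be the largest $D\le N$ with
$\opt(T,2^i,D)\le2^j$, and let $D_{-1}=0$. In $L_i$, group the nodes of depth in
$(D_{j-1},D_j]$ as an optimal blocking for depth $D_j$ groups them.

Given $D$, let $j$ be least with $D\le D_j$. A search path with at most $D$
nodes costs at most $1+2+\dots+2^j<2^{j+1}$ in $L_i$, while
$\opt(T,2^i,D)>2^{j-1}$. So $L_i$ is within a factor of $4$ of optimal, and
$\opt(T,2^i,D)\le\opt(T,B,D)$ when $2^i\ge B$. For a binary tree, each $D_j$ can
be found by binary search, running the linear-time algorithm of \cite{CM} on
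truncations of $T$. That algorithm produces connected blocks.

\begin{theorem}\label{instance}
Every rooted tree $T$ has a layout in which, for all $B$ and $D$, every search
path with at most $D$ nodes costs at most $144\opt(T,B,D)$. For a binary tree
the layout can be computed in $O(N\lg^3N)$ time.
\end{theorem}

\subsection{The Worst-Case Bound}\label{worstcase}

From now on $T$ is binary. For the worst-case bound we can use a simpler
priority system, based on the proportional allocation rule of \cite{DIL}.

Give each node $x$ a positive \emph{weight} $w(x)$ that is at least the total
weight of its children. The \emph{volume} of the downward path from $u$ to $v$
is $\vol(u,v)=\sum_x w(u)/w(x)$, summed over all nodes $x$ of the path. For
every real $A\ge0$,
\begin{equation}\label{volume}
|\{v\in T_u:\vol(u,v)\le A\}|\le A.
\end{equation}
The set is empty if $A<1$. Otherwise, for $v$ in the subtree of a child $c$ of
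$u$, we have $\vol(u,v)=1+\vol(c,v)\,w(u)/w(c)$. By induction the set has at
most $1+\sum_c(A-1)w(c)/w(u)\le A$ elements.

We use the weights
\[
w(x)=\sum_{y\in T_x}\left(1+\left\lfloor N/4^{\depth(y)}\right\rfloor\right),
\]
which satisfy $\max\{|T_x|,\,N/4^{\depth(x)}\}\le w(x)\le2N$. Let $S(v)$ be the
sum of $\lceil2N/w(x)\rceil$ over the search path to $v$. These are integers of
size at most $2N^2$, so radix sort orders the nodes by $S$ in $O(N)$ time. Let
$<_u$ be the restriction of this order to $T_u$.

Rounding up at most doubles each term of $S$. So if $y,v\in T_u$ and
$S(y)\le S(v)$, then $\vol(u,y)\le2\vol(u,v)$. By (\ref{volume}), a path from
$u$ to $v$ with $k\ge1$ edges has
\[
\rank_u(v)\le2\vol(u,v)\le4k\,w(u)/w(v).
\]
Fix any $f\ge2$. A $B$-escape therefore either has more than $B/(4f)$ edges, or
reduces the weight by a factor of at least $f$.

Consider edge-disjoint $B$-escapes in a search path $\sigma$ with at most $D$
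nodes, and put $h=\min\{D,\lg(N/B)\}$. At most $4fD/B$ of them are of the first
kind. Every escape starts at a node $u$ with $|T_u|>B$, so
$\max\{B,N/4^D\}\le w(u)\le2N$. The ends of this range differ by a factor of at
most $2^{1+2h}$, so at most $2+2h/\lg f$ escapes are of the second kind. By
(\ref{cover}) with $m=B$, the cost of $\sigma$ is
\begin{equation}\label{phi}
O(1+e_B(\sigma))=O(1+\varphi(h,D)),\quad\text{where}\quad
\varphi(h,d)=\inf_{f\ge2}\left(\frac h{\lg f}+\frac{fd}B\right).
\end{equation}

Clearly $\varphi(0,d)=2d/B$. For $h,d>0$, put $X=Bh/d$ and
$f=\max\{2,\sqrt X\}$. Then $f^3\ge2+X$, and either $fd/B=2d/B$ or
$fd/B=h/f\le h/\lg f$. Hence
\begin{equation}\label{solve}
\varphi(h,d)\le\frac{2d}B+\frac{6h}{\lg(2+Bh/d)}.
\end{equation}

\subsection{Linear Time}

The layout just described takes $O(N\lg N)$ time. We reduce this to $O(N)$ by
contraction and table lookup, keeping the cost bound $O(1+e_B(\sigma))$.

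Fix $K\ge1$. Partition the tree from the top down into \emph{atoms}: the atom
with top node $u$ consists of the first $K$ nodes of $T_u$, or all of $T_u$ if
$|T_u|<K$. One scan of the sorted list finds the atoms. Contracting the
\emph{full} atoms, those with $K$ nodes, gives a tree $T'$ with at most $N/K$
nodes. The other atoms are entire subtrees. Order the full atoms by their last
nodes. Parents precede children in this order, so it defines a priority system
on $T'$.

Lay out $T'$ by the algorithm of Section~\ref{algorithm} and append the other
atoms. Then replace each atom by a layout of its nodes that stores ancestors
first and satisfies the cost bound within that atom. We claim that the result
satisfies the bound for $T$, with a larger constant. Write $e=e_B(\sigma)$.

Suppose $B\le K$. The path from the top of an atom on $\sigma$ to the top of the
next one is a $B$-escape, so $\sigma$ meets at most $e+1$ atoms. An escape within
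an atom is also an escape in $T$. The costs within the atoms therefore sum to
$O(e+1)$.

Suppose $B>K$, and put $m=\lceil B/K\rceil$. Consider an $m$-escape in $T'$
along $\sigma$, from atom $A$ to atom $A'$. More than $mK\ge B$ nodes in the
subtree of the top of $A$ come no later than the last node of $A'$. If $\sigma$
continues to another atom, the top of that atom comes later still, which gives
a $B$-escape in $T$. Thus from $e'$ edge-disjoint $m$-escapes in $T'$, by taking
every second one, we get $\lfloor e'/2\rfloor$ edge-disjoint $B$-escapes in $T$.
So $e'\le2e+1$. By (\ref{cover}) for $T'$, the full atoms on $\sigma$ lie in
$O(e+1)$ intervals of at most $2mK<4B$ cells. At most one other atom meets
$\sigma$. This proves the claim.

Apply this reduction with $K_1=\lceil\lg N\rceil$, and again inside each atom
with $K_2=\lceil\lg K_1\rceil$. In each round the contracted trees take $O(N)$
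time in total. A remaining atom, together with its order, is described by
$O(K_2\lg K_2)=o(\lg N)$ bits. Its layout can be read from a table computed in
$o(N)$ time. Together with (\ref{phi}) and (\ref{solve}), this gives the next
theorem.

\begin{theorem}\label{worst}
For a binary tree on $N$ nodes, we can compute in $O(N)$ time a layout in which,
for all $B$ and $D$, every search path with at most $D$ nodes costs
\[
O\left(1+\frac DB+\frac h{\lg(2+Bh/D)}\right),
\qquad h=\min\Big\{D,\lg\frac NB\Big\}.
\]
\end{theorem}

\subsection{Replication}

Now let the array have $N+R$ cells, with at least one copy of each node. As in
the discussion of this model in \cite{DIL}, a search knows its target and may
choose which copy of each node to read. In our construction the copies form a
forest, with at most one pointer into each copy, and a search follows one
downward path of this forest.

The case $R=0$ is Theorem~\ref{worst}. For $R\ge N$ we have $H<0$ and
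$\Phi=1+D/B$. So we may assume $1\le R\le N$.

Let $d_0\ge0$ be the largest integer with $d_02^{d_0}\le R$. In the top $d_0$
levels of $T$, store each maximal search path separately, in consecutive cells.
This takes at most $d_02^{d_0-1}\le R/2$ cells, and the part of any search in
these levels costs $O(1+D/B)$.

For the other nodes we use a sparser variant of the giraffe cover of \cite{BF}.
Put $g=\lceil2N/R\rceil$. Let $U$ be a subtree rooted at depth $d_0+1$, and
measure depth within $U$. Scan $U$ in preorder, dividing it into groups. A node
$v$ starts a new group if the current group already has at least
$g\cdot\depth(v)$ members. A \emph{group tree} consists of a group and all its
ancestors in $U$. Store each group tree separately using
Theorem~\ref{instance}. A search uses the tree of its target's group.

Since a group is consecutive in preorder, its added nodes are proper ancestors
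of its first member. Their number is at most $1/g$ times the size of the
previous group. So at most $N/g\le R/2$ nodes are added in all, and the layout
fits in $N+R$ cells.

In a group, the last member of depth at most $d$ is preceded by fewer than $gd$
members. At most $d$ added nodes have depth at most $d$. So the top $D$ levels of
a group tree contain at most $(g+1)D\le4ND/R$ nodes, and hence at most
$n=\min\{N,4ND/R\}$ nodes. If $R\le B$, then $n/B\le2N/(R+B)$. If $R>B$, then
$n/B\le8(D/B)N/(R+B)$. In both cases
\begin{equation}\label{small}
\lg\frac nB\le\lg\frac NB-s+3+\frac DB.
\end{equation}

Fix $B$ and $D>d_0$. By Theorem~\ref{instance}, it suffices to exhibit a
blocking of cost $O(\Phi)$ for the top $D-d_0$ levels of each group tree. The
choice of $d_0$ gives $R+1\le(d_0+1)2^{d_0+1}$, so $s\le d_0+1+\lg D$. Block the
first $1+\lceil\lg D\rceil$ levels as a B-tree, with $\lfloor\lg(B+1)\rfloor$
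levels per block. As $\lg D\le\lg B+D/B$, these levels cost $O(1+D/B)$.

Each remaining subtree has at most $D-s$ levels and at most $n$ nodes. If it
does not fit in one block, apply (\ref{phi}) to it. By (\ref{small}), its
parameter $h$ is at most $H+3+D/B$. The function $\varphi$ is nondecreasing in
both arguments, and $\varphi(x+y,d)\le\varphi(x,d)+y$ for $x,y\ge0$. The subtree
therefore costs
\[
O\big(1+D/B+\varphi(\max\{H,0\},D-s)\big),
\]
which is $O(\Phi)$ by (\ref{solve}).

\begin{theorem}\label{replica}
For every binary tree on $N$ nodes and every integer $R\ge0$, there is a layout
in at most $N+R$ cells in which, for all $B$ and $D$, every search of depth at
most $D$ costs $O(\Phi)$, with $\Phi$ as in (\ref{Phi}).
\end{theorem}

\section{Lower Bound}

We match Theorem~\ref{replica} even for layouts that know $B$ and $D$, with a
cache of any size. We use only the fact that a search must read some copy of
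each node on its path. A tree that is a single path forces cost
$\lceil D/B\rceil$, which accounts for the first two terms of $\Phi$. So let
$H>0$, put $X=BH/(D-s)$, and assume $H\ge16\lg(2+X)$, since otherwise the third
term is $O(1)$. Note that $H\le D-s$, so $X\le B$.

\subsection{Construction}

We use the tree of \cite{DIL}, which alternates branching with long chains, and
put a complete tree above it to dilute the extra copies. Let $f=2^a$ be the
power of two with $\max\{1,X\}<f\le2\max\{1,X\}$. Then $2\le f\le2B$ and
$a\le2\lg(2+X)$. Put
\[
\ell=\lfloor2B/f\rfloor+1,\qquad
k=\left\lfloor\frac H{4a}\right\rfloor\ge\frac H{16\lg(2+X)},\qquad
t=\lceil s\rceil.
\]

Start with a complete binary tree with $2^t$ leaves, and perform $k$ stages. In
a stage, every current leaf becomes the root of a complete binary tree with $f$
leaves. Each of these $f$ leaves then becomes the first node of a chain of
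$\ell$ nodes.

A stage adds at most $2f+2B\le6B$ nodes below each current leaf. The number of
nodes is therefore at most
\[
2^{t+1}+6B\,2^t(1+f+\dots+f^{k-1})\le8B\,2^tf^k
\le16B\,2^{s+H/4}\le B\,2^{s+H}\le N.
\]
Since $f>X$ and $D-s\ge H\ge16$, the depth is at most
\[
1+t+k\left(a+\frac{2B}f\right)\le s+2+\frac H4+\frac{D-s}2\le D.
\]
Hang a path from one leaf to bring the number of nodes to exactly $N$.

\subsection{Adversary}

Fix a layout in $N+R$ cells, and mark every node that has more than one copy.
At most $R$ nodes are marked. Since $2^t\ge1+R/B$, one of the $2^t$ initial
leaves has at most $B$ marked nodes in its subtree. We start there and descend
one stage at a time, keeping at most $2B$ marked nodes in the subtree of the
current node.

Of the $f$ subtrees rooted at the first nodes of the next chains, one contains
at most $2B/f<\ell$ marked nodes. Its chain contains an unmarked node. Select
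the block holding the only copy of that node, mark every node that has a copy
in this block, and move to the end of the chain. At most $2B/f+B\le2B$ marked
nodes lie in the new subtree, as required.

Each selected block holds a node that was unmarked when the block was selected,
so the $k$ blocks are distinct. A search for the final node must read all of
them.

\begin{theorem}\label{lower}
For all $1\le B,D\le N$ and $R\ge0$, there is a binary tree on $N$ nodes for
which every layout in $N+R$ cells has a search of depth at most $D$ that costs
$\Omega(\Phi)$ with block size $B$.
\end{theorem}

\section{Alternate Models}

Return to layouts without replication. It is natural to ask whether
Theorem~\ref{pointwise} holds for all downward paths, wherever they start. We
show that it does not.

Let the root have weight $1$, and let each node divide its weight equally among
its children. For any $B$, form blocks from the top down, taking
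$\{v:\vol(u,v)\le B\}$ as the block with top node $u$. By (\ref{volume}) this is
a blocking with block size $B$. A downward path of volume at most $B$ costs at
most $2$ in it: once the path enters a new block, the rest of the path has
volume at most $B$ and so stays in that block.

Fix $K\ge2$. In a given layout, call a downward path \emph{bad} if, for some
integer $q\ge0$, it has volume at most $2^q$ and meets at least $K$ blocks of
size $2^q$. We construct a tree in which every layout has a bad path.

Put $\Delta_1=K$ and $\Delta_{r+1}=8K^2\Delta_r$. For $1\le r\le K$ and integers
$t\ge\Delta_K$, we define binary trees $Y(r,t)$ with two properties.
\begin{enumerate}
\item[(i)] Along each root-to-leaf path the weight drops by a factor of at most
$2^{\Delta_r}$, and the volume is at most $2^{t+\Delta_r}$.
\item[(ii)] Suppose $Y(r,t)$ is stored in an array with no bad path. Then for
some integer $q\in[t,t+\Delta_r]$, some downward path ending at a leaf has
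volume at most $r2^q/K$ and meets at least $r$ blocks of size $2^q$.
\end{enumerate}

The tree $Y(1,t)$ is a single node. To define $Y(r+1,t)$, write
$\Delta=\Delta_r$ and
\[
W=K\Delta,\quad \delta=6KW,\quad t_k=t+6kW,\quad m_k=t_k-\delta-4W
\quad(1\le k\le K).
\]
We have $m_k\ge0$ because $t\ge\Delta_{r+1}=8KW$. Start with $Y(r,t_K)$. Hang a
copy of $Y(r,t_{K-1})$ below each leaf, and continue down to $Y(r,t_1)$. Below
each resulting leaf, hang a complete binary tree with $2^\delta$ leaves. Below
each of those, hang a \emph{spine}: a path made of $K$ successive chains with
$2^{m_1},\dots,2^{m_K}$ nodes. Finally, give the last node of the $k$th chain an
additional leaf child, called \emph{exit~$k$}.

Consider a path that starts in a copy of $Y(r,t_k)$ and ends at an exit
numbered at most $k$. Its nodes beyond that copy contribute to its volume at
most
\begin{equation}\label{extension}
\sum_{j<k}2^{W+t_j+\Delta}+2^{W+\delta+1}+2^{W+\delta+K+m_k+1}
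\le3\cdot2^{t_k-2W}\le2^{t_k}/K.
\end{equation}
The three terms account for the later copies, the complete tree, and the spine
with its exit. Property (i) follows: the weight drops by a factor of at most
$2^{W+\delta+K}\le2^{8KW}$, and the volume is at most
$2^{t_K+\Delta}+2^{t_K}\le2^{t+8KW}$.

For (ii), apply the induction hypothesis to $Y(r,t_K)$, then to the copy below
the leaf obtained, and so on. This gives paths $\sigma_K,\dots,\sigma_1$, one
below another, with exponents $q_k\in[t_k,t_k+\Delta]$. Let $Z_k$ be the union
of $r$ of the blocks of size $2^{q_k}$ that $\sigma_k$ meets.

The set $Z_1\cup\dots\cup Z_{k-1}$ has at most $K2^{t_k-5W}$ cells. The $k$th
chains of the $2^\delta$ spines below $\sigma_1$ are disjoint and have
$2^{t_k-4W}$ nodes in total. So the fraction of these chains stored entirely in
that set is at most $K2^{-W}<1/K$. Hence one spine has, for every $k$, a node
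$x_k$ in its $k$th chain that is stored outside $Z_1\cup\dots\cup Z_{k-1}$.

Suppose that $x_k$ is stored in $Z_k$ for every $k$. Each $Z_k$ is a union of
aligned blocks of size $2^t$, so $x_1,\dots,x_K$ lie in $K$ different blocks of
that size. The spine has volume at most $2^{K+m_K+1}\le2^t$, so it is a bad
path, contrary to assumption. Thus some $x_k$ is stored outside $Z_k$. Extend
$\sigma_k$ to exit $k$ of this spine. The new path meets at least $r+1$ blocks of
size $2^{q_k}$, and by (\ref{extension}) its volume is at most
$(r+1)2^{q_k}/K$. This proves (ii).

For $r=K$, the path in (ii) is itself bad, so every layout of $Y(K,\Delta_K)$
has a bad path. By (i) and (\ref{volume}), this tree has $N\le2^{2\Delta_K}$
nodes, so $\lg\lg N=O(K\lg K)$.

\begin{theorem}\label{anywhere}
For infinitely many $N$, there is a binary tree on $N$ nodes, with a blocking
$L_i$ of block size $2^i$ for each $i$, that has the following property. For
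every layout, there are an $i$ and a downward path that costs at most $2$ in
$L_i$ but costs $\Omega(\lg\lg N/\lg\lg\lg N)$ in the layout with block size
$2^i$.
\end{theorem}

We do not know whether this loss is the worst possible. We have also not
optimized the constant in Theorem~\ref{pointwise}. It cannot be brought down to
$1$, since cache-oblivious searching already loses a factor of $\lg e$ against
B-trees \cite{BBF}.

\end{document}
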